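# Sharp Guarantees for Randomized Preconditioning with Three Nonzeros per Column

Claude

*Autonomous unpublished manuscript*

## Abstract

This article determines when a SparseStack sketch with a fixed number $\zeta$ of nonzeros per column preconditions every tall matrix. For each $\zeta\ge3$ there is a sharp threshold $\theta_\zeta$ on the ratio of the subspace dimension $n$ to the sketch dimension $d$. Below the threshold, every subspace is embedded with condition number $O(\log d)$, with high probability. Above it, a coordinate subspace loses rank. Three nonzeros per column therefore suffice when $d\ge1.09n$, and four suffice when $d\ge1.03n$.

The bound on the condition number is optimal up to a factor $\log\log d$, and no such guarantee holds with two nonzeros. As a consequence, randomized Q-less Cholesky QR with a SparseStack of sparsity $4$ and dimension $2n$ is numerically stable without an embedding or coherence hypothesis. The proof rests on a distributional equation for the resolvent of the sketch that holds uniformly over all subspaces.

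## 1 Introduction

Randomized preconditioning of a full-rank matrix $M\in\mathbb R^{m\times n}$ starts from a sketch $SM$ with $d\ll m$ rows. Let $R^{\rm sk}$ be the triangular factor of $SM$, and let $U$ be an orthonormal basis of $\operatorname{range}(M)$. Then
$$\operatorname{cond}\big(M(R^{\rm sk})^{-1}\big)=\operatorname{cond}(SU).$$
Balabanov, Melnichenko and Mahoney [1] use this preconditioner in CQRRTO, a matrix-free Q-less QR algorithm that is stable up to $\operatorname{cond}(M)\lesssim u^{-1}$, where $u$ is the unit roundoff. Their guarantee assumes that $S$ embeds $\operatorname{range}(M)$. Their implementation takes $d=2n$ and $\zeta=4$ or $8$, supported by the experiments of [2].

The standard embedding theorems do not cover these parameters. They require either that $\zeta$ grow with $n$ or that $d$ grow faster than $n$. This is unavoidable if constant distortion is the goal: for fixed $\zeta$ and $d=O(n)$, the largest singular value of $SU$ can diverge [3] and the smallest can tend to zero [4].

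The relevant question is therefore how large the distortion can be, and how much oversampling is needed to control it. We answer both parts for the SparseStack distribution.

### 1.1 Definitions and notation

**General notation.** We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_*$ for the nuclear norm, $\preceq$ for the semidefinite order, and $x\wedge y=\min(x,y)$. Unless stated otherwise, positive constants $c,C$ depend only on $\zeta$ and on the ratio $\theta$ introduced below. The symbol $\widetilde O(\cdot)$ hides a factor $C(\log d)^C$.

**Sketches.** A *CountSketch* has one nonzero in each column, with a uniformly random row and sign, all chosen independently. A *SparseStack* $S\in\mathbb R^{d\times m}$, with $d=\zeta b$, is $\zeta^{-1/2}$ times a vertical stack of $\zeta$ independent CountSketches with $b$ rows each [2, 5]. We call these its *layers*. In layer $l$, column $j$ has row $h_{jl}$ and sign $\chi_{jl}$.

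**The threshold.** For $\zeta\ge3$ and $0\le f<1$, put
$$g(f)=\zeta f^{\zeta-1}-(\zeta-1)f^\zeta,\qquad H(f)=-\log(1-f)-\frac{\zeta f}{\zeta-(\zeta-1)f}.$$
Thus $g(f)$ is the probability of at least $\zeta-1$ successes in $\zeta$ independent trials with success probability $f$.

Let $f_c=\zeta(\zeta-2)/(\zeta-1)^2$. Differentiation shows that $H(f)$ and $f/g(f)$ both decrease strictly on $(0,f_c)$ and increase strictly on $(f_c,1)$. Since $H(0)=0$ and $H(1^-)=\infty$, the function $H$ has a unique positive zero $f_*$, and $f_*>f_c$. Define
$$\theta_\zeta=f_*/g(f_*)<1 .$$
Numerically, $\theta_3\approx0.9179$ and $\theta_4\approx0.9768$. The monotonicity just noted gives
$$f>0,\quad H(f)\ge0\qquad\Longrightarrow\qquad f/g(f)\ge\theta_\zeta. \tag{1.1}$$

### 1.2 Applications

**Q-less QR.** Our main theorem supplies the embedding hypothesis of [1] at $\zeta=4$ and $d\approx2n$. The price is a factor polylogarithmic in $n$ in the error bound (Corollary 2.3).

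**Tall least squares.** A sketch formed in $O(\operatorname{nnz}(M))$ operations, with $1.09n$ rows, gives a preconditioner with condition number $O(\log n)$. In exact arithmetic, LSQR then reduces the error by a factor $\epsilon$ in $O(\log n\,\log(1/\epsilon))$ iterations.

**Low-rank approximation.** In the terminology of [2], the sketch is an oblivious subspace injection with injectivity $c/\log d$. The guarantees of [2] for the randomized SVD and the Nyström approximation therefore hold at constant sparsity, with approximation factor $O(\log d)$.

### 1.3 Summary of contributions

**Prior work.** Three lines of research are relevant.

*Sparse embeddings.* CountSketch achieves constant distortion with $d=O(n^2)$ [6, 7]. For fixed $\zeta$, Cohen's bound [8] requires $d=n^{1+O(1/\zeta)}\log n$. With $d=O(n)$, polylogarithmic sparsity was shown to suffice in [9]. Logarithmic sparsity was reached by Tropp [10] for the lower edge and by Heidary [11] for both edges, settling the conjecture of Nelson and Nguyễn [7]. Heidary's moment bounds also control the upper edge at fixed $\zeta$, so the substance of our theorem is the lower edge.

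*Subspace injections.* Camaño, Epperly, Meyer and Tropp [2] conjectured that fixed sparsity keeps $\sigma_{\min}(SU)$ bounded below by a constant. Huang, Rudelson and Tikhomirov [4] disproved this with a tree-shaped obstruction, which we reuse in Theorem 2.2(a). Beretta et al. [12] study the sparsity that SparseStack needs for injectivity at a fixed accuracy. We instead fix the sparsity and ask for the distortion.

*Sparse random matrices.* The constant $\theta_\zeta$ is the known threshold for random XORSAT and cuckoo hashing [13, 14]. Those results correspond to a coordinate subspace and concern rank or matchings. Our analysis borrows the resolvent recursions used for the rank of sparse graphs [15], the Stein identity for compound Poisson laws [16], and the trace method of Ahlswede and Winter [17].

**Contributions.** To our knowledge, the following results are new.

- **A universal threshold.** The threshold for coordinate subspaces governs all subspaces, whatever their coherence or ambient dimension.
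- **The distortion at constant sparsity.** Below the threshold, $\sigma_{\min}^2(SU)\ge c/\log d$. The worst-case condition number is $\log d$ up to a factor $\log\log d$.
- **Stability at practical parameters.** CQRRTO is stable with a SparseStack of sparsity $4$ and dimension $2n$.

| Result | Nonzeros per column | Rows $d$ | $\operatorname{cond}(SU)$ |
|---|---|---|---|
| CountSketch [6, 7] | $1$ | $O(n^2)$ | $O(1)$ |
| Cohen [8] | fixed $\zeta$ | $n^{1+O(1/\zeta)}\log n$ | $O(1)$ |
| Heidary [11] | $O(\log n)$ | $O(n)$ | $O(1)$ |
| Theorem 2.1 | any fixed $\zeta\ge3$ | $(1/\theta_\zeta+\epsilon)n$ | $O(\log n)$ |

*Table 1. Guarantees for sparse sketches that hold for every $n$-dimensional subspace.*

### 1.4 Outline

Section 2 states the main results. Section 3 develops the analysis and proves the main theorem from a sequence of propositions. Section 4 gives concluding remarks, and Appendix A contains the remaining proofs.

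## 2 Preconditioning with constant sparsity

**Theorem 2.1 (Embedding below the threshold).** *Fix $\zeta\ge3$ and $0<\theta<\theta_\zeta$. Let $S\in\mathbb R^{d\times m}$ be a SparseStack of sparsity $\zeta$. Let $U\in\mathbb R^{m\times n}$ be any fixed matrix with orthonormal columns and $n\le\theta d$. Then, with probability at least $1-Cd^{-1/5}$,*
$$\boxed{\frac{c}{\log d}\le\sigma_{\min}^2(SU)\le\sigma_{\max}^2(SU)\le C\log d.}$$

*Proof.* See Section 3.4. ∎

The next result shows that neither hypothesis can be relaxed, and that both bounds are optimal up to a factor $\log\log d$.

**Theorem 2.2 (Sharpness).** *Fix $\zeta$ and $0<\theta\le1$. Let $U$ consist of the first $n=\lfloor\theta d\rfloor$ columns of the identity, and let $d\to\infty$.*

*(a) If $\zeta\ge3$, then with probability tending to one,*
$$\sigma_{\min}^2(SU)\le C\frac{\log\log d}{\log d},\qquad\sigma_{\max}^2(SU)\ge c\frac{\log d}{\log\log d}.$$

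*(b) If $\zeta\ge3$ and $\theta>\theta_\zeta$, then $SU$ is rank deficient with probability tending to one.*

*(c) If $\zeta\le2$, then $SU$ is rank deficient with probability bounded away from zero.*

*Proof.* See Appendix A.7. ∎

We now apply Theorem 2.1 to CQRRTO, under the rounding model of [1, §4.7]:

- Forward and adjoint applications to a vector $x$ have error at most $C_Mu\|M\|_F\|x\|$.
- The sketch is formed with error at most $u_{\rm sk}\|M\|$ and factorized with relative backward error $u_{\rm qr}\le0.01$.
- Triangular solves and the Cholesky factorization obey the standard bounds, in the roundoff regime of [1], and the final product of triangular factors is exact.

Write $\gamma_k=ku/(1-ku)$ and $\operatorname{cond}_F(M)=\|M\|_F/\sigma_{\min}(M)$.

**Corollary 2.3 (Stability of CQRRTO at constant sparsity).** *There are absolute constants $c,C$ with the following property. Let $M$ have full column rank $n\ge2$, and run CQRRTO with a SparseStack with $\zeta=4$ and $d=4\lceil n/2\rceil$. Put*
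$$\tau=C\log n,\qquad u_*=2.5\gamma_n\tau(\sqrt n+\tau)+2.81C_Mu.$$
*Suppose that $(u_{\rm sk}+u_{\rm qr})\operatorname{cond}(M)\log n\le c$, and that*
$$1.05\sqrt n\,\tau u_*\operatorname{cond}_F(M)+1.5n\tau^2\gamma_{n+1}\le0.2,\qquad1.6n^2\tau^2\gamma_{n+1}\le1.\tag{2.1}$$
*Then, with probability at least $1-Cn^{-1/5}$, the algorithm succeeds and $\widehat Q=M\widehat R^{-1}$ satisfies*
$$\|\widehat Q^{\mathsf T}\widehat Q-I\|_F\le1.25\sqrt n\,\tau u_*\operatorname{cond}_F(M)+1.75n\tau^2\gamma_{n+1}.\tag{2.2}$$

*Proof.* The stability corollary of [1, §4.7] states the following. Suppose the singular values of $SU$ lie in $[s_-,s_+]$, where $s_-\le1\le s_+$, and
$$\rho_{\rm sk}:=\big[(1+u_{\rm qr})u_{\rm sk}+u_{\rm qr}s_+\big]\operatorname{cond}(M)<s_-.$$
Then (2.1) implies success and (2.2), for any $\tau\ge(s_++\rho_{\rm sk})/(s_--\rho_{\rm sk})$.

Take $s_\pm$ from Theorem 2.1 with $\theta=1/2$. For small $c$ we have $\rho_{\rm sk}\le s_-/2$, so the last ratio is at most $3s_+/s_-=O(\log n)$. ∎

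## 3 Analysis of the extreme singular values

The argument has two stages. First, we erase a small fraction of the rows and show that the remaining rows still determine almost every coordinate of $Ux$ stably. Second, we restore the erased rows and use their independence to pass from individual coordinates to all directions at once.

Throughout, $\zeta$, $\theta$ and $U$ are as in Theorem 2.1, and $d$ is sufficiently large. Smaller $d$ are covered by enlarging $C$. The rows of $U$ are $u_j^{\mathsf T}$, so that $\sum_ju_ju_j^{\mathsf T}=I$. Zero rows are discarded.

### 3.1 The partially erased sketch

Fix a set $E$ of rows in layer 1 with $\varepsilon:=|E|/b\le1-\theta$. Fix a regularization parameter $\eta$ with $\log^{-2}d\le\eta\le1$. All estimates below are uniform in $U$, $E$ and $\eta$.

Delete the rows in $E$ from $\sqrt\zeta\,SU$, and call the result $A=\sum_js_ju_j^{\mathsf T}$. The vectors $s_j$ are independent. Define
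$$R=(A^{\mathsf T}A+\eta I)^{-1},\qquad P=I-ARA^{\mathsf T}=\eta(AA^{\mathsf T}+\eta I)^{-1},\qquad y_j=u_j^{\mathsf T}Ru_j.$$
A large $y_j$ means that the sketch determines the $j$th coordinate poorly.

Vectors and matrices indexed by retained rows are extended by zero to $E$. In particular, $P_{ii}=0$ exactly when $i\in E$. We also introduce the following objects.

- $\mu_l$ is the empirical distribution of the $b$ numbers $P_{ii}$ in layer $l$, and $\bar\mu_l=\mathbb E\mu_l$.
- $p_1,\dots,p_\zeta$ are independent with $p_l\sim\bar\mu_l$. We put $\pi=\sum_lp_l$ and $X_l=1/p_l-1\in[0,\infty]$.
- $\rho_j=u_j^{\mathsf T}R^{(j)}u_j$, where the superscript $(j)$ means that $A$ is replaced by $A-s_ju_j^{\mathsf T}$.
- $\nu=b^{-1}\sum_j\operatorname{Law}(\rho_j)$.

Since $\rho_j\le\|u_j\|^2/\eta$, we have $\int\rho\,d\nu\le\zeta/\eta$. For $\rho>0$, put
$$W_l=\frac{\rho}{1+\rho(\pi-p_l)},\qquad p_l^+=\frac{p_l}{1+p_lW_l}=\frac1{1+X_l+W_l}.$$

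**Proposition 3.1 (Distributional equation).** *For every layer $l$ and every $\phi\in C^2[0,1]$,*
$$\boxed{\mathbb E\big[(1-p_l)\phi(p_l);\,p_l>0\big]=\int\mathbb E\Big[\frac{\rho p_l}{1+\rho\pi}\,\phi(p_l^+)\Big]d\nu(\rho)+\widetilde O(d^{-1/2})\|\phi\|_{C^2}.}\tag{3.1}$$

*Proof.* See Appendix A.2. ∎

Apart from the error term, (3.1) says that $X_l$ is compound Poisson with jumps $W_l$. We will need only one further fact about the subspace:
$$\sum_l\mathbb E[1-p_l;\,p_l>0]=b^{-1}\,\mathbb E\operatorname{tr}(ARA^{\mathsf T})\le n/b\le\zeta\theta.\tag{3.2}$$
It follows that $\mathbb E\pi\ge\zeta(1-\theta)-\varepsilon\ge1-\theta$. Sum (3.1) over $l$ with $\phi=1$, and use $1+\rho\pi\le\zeta(1+\rho)$. This gives
$$\int\frac{\rho}{1+\rho}\,d\nu\le C_1:=\frac{\zeta^2}{1-\theta}.\tag{3.3}$$

### 3.2 Tails of the row variables

Put $\beta_l(t)=\mathbb P(t<X_l<\infty)$ and $\beta=\sum_l\beta_l$. The next proposition is where the threshold enters.

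**Proposition 3.2 (Tightness).** *For every $\delta>0$ there are $t_0\ge1$, $\varepsilon_0>0$ and $d_0$ such that $\beta(t_0)\le\delta$ whenever $\varepsilon\le\varepsilon_0$ and $d\ge d_0$.*

*Proof.* See Appendix A.3. ∎

Because $\zeta\ge3$, a large jump $W_l$ requires at least two other row variables to be large. This upgrades tightness to exponential decay.

**Proposition 3.3 (Exponential tail).** *There are constants $\alpha\in(0,1)$ and $\varepsilon_1\in(0,1-\theta]$ such that, for $\varepsilon\le\varepsilon_1$ and all $t\ge0$,*
$$\beta(t)\le4\zeta\max\{e^{-\alpha t},d^{-2/5}\}.$$

*Proof.* See Appendix A.4. ∎

### 3.3 Recovery of individual coordinates

**Proposition 3.4 (Coordinate bounds).** *Let $\gamma=\alpha/16$, $T=(5\gamma)^{-1}\log d$ and $\varepsilon\le\varepsilon_1$. With probability $1-O(d^{-1/5})$,*
$$\sum_j\big(e^{\gamma(y_j\wedge T)}-1\big)\le Cd,\qquad\#\{j:y_j>T\}\le d^{2/5}.$$

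*Proof.* See Appendix A.5. ∎

### 3.4 Restoring the erased rows

The following lemma is a lower bound for a single CountSketch. Its constants depend on $\gamma$, $\kappa$ and $C_0$.

**Lemma 3.5 (Lower bound for one CountSketch).** *Fix $\gamma,\kappa\in(0,1]$ and $C_0\ge1$, and put $T=(5\gamma)^{-1}\log d$. There is $c_0>0$ such that the following holds whenever $\log^{-2}d\le\eta\le c_0/\log d$.*

*Let $n\le d$ and $d/C_0\le q\le d$. Let finitely many vectors $v_j\in\mathbb R^n$, with $y_j=\|v_j\|^2$, satisfy*
$$\Sigma:=\sum_jv_jv_j^{\mathsf T}\preceq\eta^{-1}I,\qquad\sum_j\big(e^{\gamma(y_j\wedge T)}-1\big)\le C_0q,\qquad\#\{j:y_j>T\}\le d^{2/5}.$$
*Apply a CountSketch with $q$ rows to the matrix with rows $v_j^{\mathsf T}$, and let $r_i^{\mathsf T}$ be the rows of the result. With probability $1-O(d^{-1/5})$,*
$$\sum_ir_ir_i^{\mathsf T}\succeq\tfrac12\Sigma-\frac\kappa\eta I.$$

**Lemma 3.6 (Upper edge).** *With probability $1-\widetilde O(d^{-1})$, we have $\sigma_{\max}^2(SU)\le C\log d$.*

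*Proof.* Both lemmas are proved in Appendix A.6. ∎

*Proof of Theorem 2.1.* The upper bound is Lemma 3.6. For the lower bound, let $G=\zeta(SU)^{\mathsf T}(SU)$. Fix an integer $N\ge2/\varepsilon_1$, and split the rows of layer 1 into $N$ groups of nearly equal size.

Consider one group $E$, and let $J=\{j:h_{j1}\in E\}$. Condition on $J$ and on all entries of $S$ outside the rows in $E$. This determines $A$ and $R$. The rows in $E$ then form a CountSketch of the coordinates in $J$. Let $G_E$ be their contribution to $G$.

On the event of Proposition 3.4, the vectors $v_j=R^{1/2}u_j$, $j\in J$, satisfy the hypotheses of Lemma 3.5 with $q=|E|$. The constant $C_0$ does not depend on $\eta$. We may therefore take $\kappa=1/(4N)$ and $\eta=c_0/\log d$. Multiplying the conclusion of the lemma by $R^{-1/2}$ on both sides gives
$$G_E\succeq\frac12\sum_{j\in J}u_ju_j^{\mathsf T}-\frac{1}{4N\eta}\,(A^{\mathsf T}A+\eta I).$$

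With probability $1-O(d^{-1/5})$, this holds for all $N$ groups. The sets $J$ partition the coordinates, $A^{\mathsf T}A\preceq G$, and $\sum_EG_E\preceq G$. Summing over the groups gives
$$G\succeq\tfrac14I-\tfrac1{4\eta}G.$$
Hence $G\succeq\eta(1+4\eta)^{-1}I$, as required. ∎

## 4 Concluding remarks

At fixed sparsity $\zeta\ge3$, SparseStack preconditions every subspace up to the ratio $n/d=\theta_\zeta$, with a condition number of order at most $\log d$. Coordinate subspaces are the worst case for the threshold, and also for the distortion up to a factor $\log\log d$.

The result has three limitations. The constants come from a compactness argument, so the theorem does not certify a failure probability at a given finite size. The factor $\log\log d$ remains open. Finally, the proof uses the layered structure, which ensures that erasing a group of rows removes at most one nonzero per column. It does not cover the unlayered sparse sign matrices used in the software of [1].

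## Appendix A. Proofs

### A.1 Removing one column

Fix $j$, and write $s=s_j$, $\rho=\rho_j$ and $A'=A-su_j^{\mathsf T}$. Primes denote quantities formed from $A'$. Define
$$a=A'R'u_j,\qquad\xi=a^{\mathsf T}s,\qquad\omega=s^{\mathsf T}P's,\qquad D=(1+\xi)^2+\rho\omega,\qquad w=(1+\xi)a+\rho P's.$$

**Lemma A.1.** *We have*
$$y_j=\frac\rho D,\qquad ARu_j=\frac wD,\qquad P=P'+\frac{aa^{\mathsf T}}\rho-\frac{ww^{\mathsf T}}{\rho D}.$$

*Proof.* For a scalar $t$ and a vector $v$, completing the square gives
$$\min_{u_j^{\mathsf T}x=t}\big\{\|Ax+v\|^2+\eta\|x\|^2\big\}=v^{\mathsf T}Pv+(t+v^{\mathsf T}ARu_j)^2/y_j.$$
Under the constraint, $Ax+v=A'x+(v+ts)$. The same minimum therefore equals
$$(v+ts)^{\mathsf T}P'(v+ts)+\big(t(1+\xi)+a^{\mathsf T}v\big)^2/\rho.$$
Compare the coefficients of $t^2$, $t$ and $1$. ∎

Write $h_k=h_{jk}$ and $\chi_k=\chi_{jk}$, and introduce the local variables
$$\xi_k=\chi_ka_{h_k},\qquad\omega_{kk'}=\chi_k\chi_{k'}P'_{h_kh_{k'}},\qquad\omega_l=\sum_k\omega_{lk}.$$
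Then $\xi=\sum_k\xi_k$ and $\omega=\sum_l\omega_l$. The matrix $(\omega_{kk'})$ is positive semidefinite with diagonal entries in $[0,1]$.

Put $\Xi=\sum_k|\xi_k|$ and $\Omega=\sum_{k\ne k'}|\omega_{kk'}|$. Let $\mathbb E_j$ denote expectation over column $j$ of $S$. Since $\|a\|^2\le\rho$ and $\|P'\|_F^2\le d$,
$$\mathbb E_j\Xi^2=O(\rho/d),\qquad\mathbb E_j\Omega^2=O(1/d).\tag{A.1}$$

**Lemma A.2.** *For every $1$-Lipschitz function $\psi$, and all $j$ and $l$,*
$$\mathbb E\Big(\int\psi\,d\mu_l^{(j)}-\int\psi\,d\bar\mu_l\Big)^2=\widetilde O(1/d),\qquad\operatorname{Var}\sum_k\psi(y_k)=\widetilde O(d).$$

*Proof.* The matrices $R-R^{(j)}$ and $P-P^{(j)}$ have rank at most two. Since $\|AR\|\le\frac12\eta^{-1/2}$ for every $A$, differentiation shows that $A\mapsto R$ and $A\mapsto P$ are $\eta^{-3/2}$-Lipschitz in the spectral norm. Both differences therefore have nuclear norm $\widetilde O(\|u_j\|)$.

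It follows that removing $j$ changes $\int\psi\,d\mu_l$ by $\widetilde O(\|u_j\|/d)$. It changes $\sum_k\psi(y_k)$ by at most
$$\sum_k|u_k^{\mathsf T}(R-R^{(j)})u_k|\le\|R-R^{(j)}\|_*=\widetilde O(\|u_j\|).$$
The Efron–Stein inequality [18, Theorem 3.1] gives $\operatorname{Var}F\le\sum_j\mathbb E(F-F_j)^2$ whenever each $F_j$ does not depend on $s_j$. Apply it, and use $\sum_j\|u_j\|^2\le d$. ∎

### A.2 The distributional equation

*Proof of Proposition 3.1.* Normalize $\|\phi\|_{C^2}=1$. For a retained row $i$, we have $1-P_{ii}=\sum_j(ARu_j)_i(s_j)_i$. The left side of (3.1) is therefore $b^{-1}\sum_j\mathbb E\,\Theta_j$, where
$$\Theta_j=\chi_{jl}\,(ARu_j)_{h_{jl}}\,\phi(P_{h_{jl}h_{jl}}).$$
Fix $j$. By Lemma A.1,
$$\Theta_j=\frac{(1+\xi)\xi_l+\rho\omega_l}{D}\;\phi\Big(\omega_{ll}+\frac{\omega\xi_l^2-2(1+\xi)\xi_l\omega_l-\rho\omega_l^2}{D}\Big).$$

Put $\hat p=\omega_{ll}-\rho\omega_l^2/(1+\rho\omega)$. This lies in $[0,1]$, because $\omega_l^2\le\omega_{ll}\omega$. We claim that
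$$\Theta_j=\frac{\xi_l+\rho\omega_l}{1+\rho\omega}\,\phi(\hat p)+\widetilde O(\Xi^2+\rho\,\Xi).\tag{A.2}$$
Recall that $\rho\le\log^2d$. There are two cases.

- If $\Xi\le1/4$, then $D\ge9/16$. The argument of $\phi$ differs from $\hat p$ by $\widetilde O(\Xi)$, and $1/D$ differs from $1/(1+\rho\omega)$ by $O(\Xi)$. This gives (A.2).
- If $\Xi>1/4$, use $|\Theta_j|\le\|ARu_j\|\le\eta^{-1/2}$ and $|\xi_l|\le\sqrt\rho$. Both $\Theta_j$ and the main term are $\widetilde O(1)=\widetilde O(\Xi^2)$.

Changing $s$ to $-s$ reverses $\xi_l$ and preserves every $\omega_{kk'}$. The term containing $\xi_l$ in (A.2) thus has mean zero. In the remaining term, deleting the off-diagonal entries $\omega_{kk'}$ causes an error $\widetilde O(\rho\,\Omega)$. By (A.1),
$$\mathbb E_j\Theta_j=\rho\int F_\rho\,d\mu_1^{(j)}\cdots d\mu_\zeta^{(j)}+\widetilde O(\rho\,d^{-1/2}),\qquad F_\rho(p)=\frac{p_l\,\phi(p_l^+)}{1+\rho\pi}.$$

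It remains to replace each $\mu_k^{(j)}$ by $\bar\mu_k$. In each variable, $F_\rho$ has $C^2$ norm $\widetilde O(1)$. Every $F\in C^2[0,1]$ can be written as
$$F(p)=F(0)+F'(0)p+\int_0^1F''(t)(p-t)_+\,dt.$$
Replacing the measures one at a time therefore costs at most $\widetilde O(\rho)\sum_k\Delta_k$, where
$$\Delta_k=\Big|\int p\,d(\mu_k^{(j)}-\bar\mu_k)\Big|+\int_0^1\Big|\int(p-t)_+\,d(\mu_k^{(j)}-\bar\mu_k)(p)\Big|\,dt.$$
Lemma A.2 gives $\mathbb E\Delta_k=\widetilde O(d^{-1/2})$. Bound $\rho$ by $\|u_j\|^2/\eta$ in all error terms, sum over $j$, and divide by $b$. ∎

### A.3 Tightness

*Proof of Proposition 3.2.* Suppose the claim fails. Then there is a sequence of instances with $d\to\infty$, $\varepsilon\to0$ and $t\to\infty$ along which $\beta(t)>\delta$.

Put $z=\rho/(1+\rho)$, and regard $\hat\nu=z\,\nu$ as a measure in the variable $z\in[0,1]$. By (3.3), we may pass to a subsequence along which $\hat\nu$ and all the $\bar\mu_l$ converge weakly. For the limiting measures, define
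$$f_l=\bar\mu_l\{0\},\qquad\Lambda=\hat\nu\{1\}<\infty.$$
At least one $f_l$ is positive. With $V=1-z+z\pi$, we have
$$\frac{\rho p_l}{1+\rho\pi}\,d\nu=\frac{p_l}V\,d\hat\nu,\qquad W_l=\frac z{V-zp_l},\qquad p_l^+=\frac{p_l(V-zp_l)}V.$$

**Step 1: a Poisson relation.** Before taking the limit, put
$$L(\lambda)=\mathbb Ee^{-\lambda X_l},\qquad\Psi(\lambda)=\int\mathbb E(1-e^{-\lambda W_l})\,d\nu,\qquad\lambda_0=\log^{-3}d.$$
For $\lambda\in[\lambda_0,1]$, the function $\phi(p)=p^{-1}e^{-\lambda(1/p-1)}$ has $C^2$ norm $\widetilde O(1)$. Note that $\rho p_l/(1+\rho\pi)=W_lp_l^+$, and that $W_l$ is independent of $X_l$. Equation (3.1) thus reads $-L'=L\Psi'+\widetilde O(d^{-1/2})$. Since $\Psi$ is increasing, integration gives
$$L(\lambda)=L(\lambda_0)e^{\Psi(\lambda_0)-\Psi(\lambda)}+\widetilde O(d^{-1/2}).$$

We have $\Psi(\lambda_0)\le\zeta\lambda_0/\eta\to0$. For a retained row, $1/P_{ii}-1\le(AA^{\mathsf T})_{ii}/\eta$, which has mean at most $\zeta/\eta$. Hence $L(\lambda_0)\ge1-\varepsilon-\zeta\lambda_0/\eta\to1$.

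For fixed $\lambda>0$, the function $(1-e^{-\lambda W_l})/z$ extends continuously to the cube $[0,1]^{\zeta+1}$. The limiting measures therefore satisfy $L=e^{-\Psi}$. As $\lambda\downarrow0$, this function decreases to the indicator of $\{z=1,\ \pi-p_l=0\}$. Consequently,
$$1-f_l=\exp\Big(-\Lambda\prod_{k\ne l}f_k\Big).$$

It follows that every $f_l$ lies in $(0,1)$, and that $-f_l\log(1-f_l)=\Lambda\prod_kf_k$ does not depend on $l$. The left side is strictly increasing in $f_l$. All the $f_l$ thus have a common value $f\in(0,1)$, and
$$-\log(1-f)=\Lambda f^{\zeta-1}.\tag{A.3}$$

**Step 2: counting dimensions.** If $\phi$ vanishes near $0$, then $(p_l/V)\phi(p_l^+)$ is continuous on the cube, because $p_l^+\le p_l\le V$. So (3.1) passes to the limit for such $\phi$. Let $\phi$ increase to $1_{(0,1]}$, and sum over $l$.

For $z<1$, the resulting integrand is $\pi/V$. For $z=1$, it equals one if at least two of the $p_l$ are positive, and zero otherwise. With $\Gamma=\int_{z<1}\mathbb E(\pi/V)\,d\hat\nu\ge0$, we obtain
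$$\sum_l\mathbb E(1-p_l)-\zeta f=\Gamma+\Lambda(1-g(f)).\tag{A.4}$$

Next take $\phi=1$. Assign to $\pi/V$ the value one at $z=1$, $\pi=0$. It is then bounded and upper semicontinuous, so in the limit $\sum_l\mathbb E(1-p_l)\le\Gamma+\Lambda$. Comparison with (A.4) gives
$$\zeta f\le\Lambda g(f).\tag{A.5}$$

Equations (A.3) and (A.5) imply $H(f)\ge0$. On the other hand, (3.2), (A.4) and (A.5) imply
$$\zeta\theta\ge\zeta f+\Lambda(1-g(f))\ge\zeta f/g(f).$$
By (1.1), $\theta\ge\theta_\zeta$. This is a contradiction. ∎

### A.4 The exponential tail

*Proof of Proposition 3.3.* Fix $l$, and let $X_*=\min_{k\ne l}X_k$. It is independent of $X_l$. There are at least two other layers, and only layer 1 has erased rows. Hence $X_*<\infty$, and
$$\mathbb P(X_*>t)\le\beta(t)\big(\beta(t)+\varepsilon\big).\tag{A.6}$$

For $1\le t\le\log^2d$, choose $0\le\phi\le1$ equal to one on $[0,1/(1+t)]$ and to zero on $[1/t,1]$, with $\|\phi\|_{C^2}=O(t^4)$. The left side of (3.1) is at least $\beta_l(t)/2$.

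On the right side, $W_l\le1+X_*$, so $\phi(p_l^+)\ne0$ forces $X_l+X_*>t-2$. The integrand vanishes when $X_l=\infty$, and otherwise
$$\frac{\rho p_l}{1+\rho\pi}\le\frac{\zeta\rho}{1+\rho}\cdot\frac{p_l}\pi,\qquad\frac{p_l}\pi\le\frac{1+X_*}{2+X_l+X_*}.$$
By (3.3), with $C_2=2\zeta C_1$,
$$\beta_l(t)\le C_2\,\mathbb E\Big[1\wedge\frac{1+X_*}t\,;\ t-2<X_l+X_*<\infty\Big]+\widetilde O(d^{-1/2}).\tag{A.7}$$

We now choose the constants in order.

1. Choose $\delta\in(0,1-\theta]$ with $2e\zeta C_2(1+3\zeta)^2\delta\le1/2$.
2. Take $t_0$ and $\varepsilon_0$ from Proposition 3.2, and put $\varepsilon_1=\varepsilon_0\wedge\delta$.
3. Choose $0<\alpha\le1/(t_0+2)$ with $e\zeta C_2(1+3\zeta)(1+t_0)\alpha\le1/2$.

By (A.6), $\mathbb P(X_*>t)\le2\delta\beta(t)$ for $t\ge t_0$.

Define $T_0$ by $e^{\alpha T_0}=d^{2/5}$. For $0\le T'\le T_0$, put $B=B(T')=\int_0^{T'}\alpha e^{\alpha t}\beta(t)\,dt$. Integration by parts gives
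$$\mathbb E\big[e^{\alpha(X_l\wedge T')};X_l<\infty\big]\le1+B,\qquad\mathbb E\big[e^{\alpha(X_*\wedge T')};X_*>t_0\big]\le2\delta e^{\alpha t_0}(1+B).$$

The range $t\le1/\alpha$ contributes at most $2\zeta$ to $B$. On the remaining range, integrate (A.7) against $\alpha e^{\alpha t}$, using
$$\int_0^{T'}\alpha e^{\alpha t}\,1\{t-2<X_l+X_*\}\,dt\le e^{2\alpha}e^{\alpha(X_l\wedge T')}e^{\alpha(X_*\wedge T')}.$$
On the event $X_*\le t_0$, also use $(1+X_*)/t\le\alpha(1+t_0)$. Summing over $l$ gives
$$B\le2\zeta+e\zeta C_2(1+B)\big[\alpha(1+t_0)+2\delta(1+B)\big]+\widetilde O(d^{-1/10}).$$

Thus $B\le3\zeta$ implies $B\le2\zeta+1+o(1)<3\zeta$. Since $B$ is continuous in $T'$ and $B(0)=0$, we conclude that $B(T_0)\le3\zeta$.

Finally, $\beta$ is nonincreasing and at most $\zeta$. So $e^{\alpha t}\beta(t)\le B(T_0)+\beta(t)\le4\zeta$ for $t\le T_0$, and $\beta(t)\le\beta(T_0)$ for larger $t$. ∎

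### A.5 Coordinate bounds

*Proof of Proposition 3.4.* Call $j$ *exceptional* if $|\xi|>1/4$ or $\rho\,\Omega>1/4$. By (A.1), this has probability $\widetilde O(1/d)$. Since $y_j\le\|u_j\|^2/\eta$, exceptional indices contribute only $\widetilde O(1)$ to $\mathbb E\sum_j(y_j\wedge1)$. The same bound holds for their contribution to $\mathbb E\#\{j:y_j>t\}$ when $t\ge1$.

For any other $j$, we have $D\ge\frac14(1+\rho\sum_k\omega_{kk})$. By Lemma A.1,
$$y_j\le4\min\{\rho_j,\ 1/\omega_{22},\ 1/\omega_{33}\}.$$
In particular, (3.3) gives $\mathbb E\sum_j(y_j\wedge1)\le Cd$.

Let $8\le t\le T$. If $j$ is not exceptional and $y_j>t$, then $\rho_j>1/4$ and $\omega_{22},\omega_{33}<4/t$. Given the other columns, the last two inequalities hold with probability $\mu_2^{(j)}[0,4/t)\,\mu_3^{(j)}[0,4/t)$.

Apply Lemma A.2 to the piecewise linear function that equals one on $[0,4/t]$ and zero beyond $8/t$. The product is then at most
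$$2\beta(t/8-1)^2+Z_j,\qquad\text{where } Z_j\ge0 \text{ and } \mathbb EZ_j=\widetilde O(1/d).$$
At most $4n/\eta$ indices can have $\rho_j>1/4$. Moreover, $\sum_j\mathbb P(\rho_j>1/4)\le5bC_1$ by (3.3). Proposition 3.3 and $e^{-4\gamma T}=d^{-4/5}$ now give
$$\mathbb E\#\{j:y_j>t\}\le Cd\,e^{-4\gamma t},\qquad1\le t\le T.$$
The range $t\le8$ follows from the bound on $\mathbb E\sum_j(y_j\wedge1)$.

At $t=T$, Markov's inequality proves the second assertion. For the first, let $\psi(y)=e^{\gamma(y\wedge T)}-1$. Integrating the tail bound gives $\mathbb E\sum_j\psi(y_j)\le Cd$. The function $\psi$ is $d^{1/5}$-Lipschitz, so Lemma A.2 bounds the variance by $\widetilde O(d^{7/5})$. Chebyshev's inequality completes the proof. ∎

### A.6 Estimates for one CountSketch

*Proof of Lemma 3.5.* Let $B_i$ be the set of indices sent to row $i$. For a set $B$ of indices, write
$$\Sigma_B=\sum_{j\in B}v_jv_j^{\mathsf T},\qquad\ell_B=\operatorname{tr}\Sigma_B,\qquad r_B=\sum_{j\in B}\chi_jv_j.$$
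Put $\hat v_j=v_j/\max(1,\|v_j\|)$ and $\tilde y_j=y_j\wedge T$.

**Step 1: regular rows.** Call $B$ *regular* if $\|\sum_{j\in B}\hat v_j\hat v_j^{\mathsf T}\|\le3$ and at most one $j\in B$ has $y_j>T$.

We use the matrix Chernoff bound [19] in the following form. A sum of independent positive semidefinite $n\times n$ matrices of norm at most one, whose mean has norm at most $\mu\le t/e$, has norm at least $t$ with probability at most $n(e\mu/t)^t$.

Taking $\mu=1/(q\eta)$ and $t=3$ shows that the first condition fails for some $B_i$ with probability $\widetilde O(1/d)$. The second fails with probability at most $d^{4/5}/q$. All the $B_i$ are therefore regular with probability $1-O(d^{-1/5})$.

**Step 2: averaging over signs.** Let $B$ be a subset of a regular set, and let $\lambda\le1/48$. Split $r_B=r_>+r_\le$ according to whether $y_j>1$, and split $\ell_B$ and $\Sigma_B$ likewise. Regularity gives $\|r_>\|^2\le3\ell_>$ and $\|\Sigma_\le\|\le3$.

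For a standard Gaussian vector $x$, the inequality $\cosh t\le e^{t^2/2}$ gives
$$\mathbb E_\chi e^{4\lambda\|r_\le\|^2}=\mathbb E_x\mathbb E_\chi e^{\sqrt{8\lambda}\,x^{\mathsf T}r_\le}\le\det(I-8\lambda\Sigma_\le)^{-1/2}\le e^{8\lambda\ell_\le}.$$
Hence $\mathbb E_\chi e^{2\lambda\|r_B\|^2}\le e^{12\lambda\ell_B}$.

Now let $Z=\frac12\Sigma_B+r_Br_B^{\mathsf T}$. We have $e^{\lambda Z}\preceq I+\lambda e^{\lambda\|Z\|}Z$ and $\|Z\|\le\ell_B/2+\|r_B\|^2$. For every fixed $x$, we also have $\mathbb E_\chi(x^{\mathsf T}r_B)^4\le3(x^{\mathsf T}\Sigma_Bx)^2$. The Cauchy–Schwarz inequality yields
$$\mathbb E_\chi\exp\big(\lambda(\tfrac12\Sigma_B+r_Br_B^{\mathsf T})\big)\preceq I+3\lambda e^{7\lambda\ell_B}\Sigma_B.\tag{A.8}$$

**Step 3: a majorant for each row.** Fix a constant $K\ge1$, to be chosen below. We may assume $T\ge K$. Define $Z_i$ from $B=B_i$ as follows.

- If $B$ is not regular, put $Z_i=0$.
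- If $B$ is regular and $y_j\le K$ for all $j\in B$, call it *light*. Put $Z_i=\Sigma_B-r_Br_B^{\mathsf T}$.
- Otherwise call it *heavy*. Remove an index $o$ with the largest $y_o$, set $B'=B\setminus\{o\}$, and put $Z_i=\frac12\Sigma_{B'}+r_{B'}r_{B'}^{\mathsf T}$.

For every regular row,
$$Z_i\succeq\tfrac12\Sigma_{B_i}-r_ir_i^{\mathsf T}.\tag{A.9}$$
In the heavy case, this follows from $(x+y)^2\ge x^2/2-y^2$. It therefore suffices to prove $\sum_iZ_i\preceq(\kappa/\eta)I$ with high probability.

**Step 4: averaging over positions.** Expose the first $\lceil q/2\rceil$ rows in order. Given the earlier rows, each unplaced index enters row $i$ independently with probability $p=1/(q-i+1)\le2/q$. The expectations below are conditional on the earlier rows.

In the light case, $Z_i\preceq3KI$ and $\mathbb E_\chi Z_i=0$. Expanding the fourth moment gives
$$\mathbb E_\chi Z_i^2=\ell_B\Sigma_B+\Sigma_B^2-2\sum_{j\in B}y_jv_jv_j^{\mathsf T}\preceq2\ell_B\Sigma_B.$$
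Take $\lambda\le1/(3K)$. Since $e^x\le1+x+x^2$ for $x\le1$, we get $\mathbb E_\chi e^{\lambda Z_i}\preceq I+2\lambda^2\ell_B\Sigma_B$. Moreover,
$$\mathbb E[1_{\rm light}\,\ell_B\Sigma_B]\preceq p\Big(K+p\sum_k\tilde y_k\Big)\Sigma\preceq p\,(K+2C_0/\gamma)\,\Sigma.$$

In the heavy case, apply (A.8) to $B'$, and take $\lambda\le\gamma/14$. Every $j\in B'$ has $y_j=\tilde y_j\le\tilde y_o$. Summing over the possible indices $o$ gives
$$\mathbb E\big[1_{\rm heavy}\,e^{7\lambda\ell_{B'}}\Sigma_{B'}\big]\preceq p\Big(p\sum_{o:\,y_o>K}e^{7\lambda\tilde y_o}\Big)\prod_k\big(1+p(e^{7\lambda\tilde y_k}-1)\big)\,\Sigma\preceq p\,\frac{2C_0e^{2C_0}e^{\gamma K/2}}{e^{\gamma K}-1}\,\Sigma.$$

Choose $K$ large, and then $\lambda$ small. The two estimates combine to give
$$\mathbb Ee^{\lambda Z_i}\preceq I+\frac{\lambda\kappa}8\,p\,\Sigma\preceq\Big(1+\frac{\lambda\kappa}{4q\eta}\Big)I.$$

Iterating the Golden–Thompson inequality, as in [17], gives $\mathbb E\operatorname{tr}\exp(\lambda\sum_iZ_i)\le ne^{\lambda\kappa/(4\eta)}$, where the sum is over the exposed rows. The largest eigenvalue of that sum therefore exceeds $\kappa/(2\eta)$ with probability at most $ne^{-\lambda\kappa/(4\eta)}$. This is at most $1/d$ if $c_0=\lambda\kappa/8$.

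By symmetry, the same bound holds for the other half of the rows. Summing (A.9) completes the proof. ∎

*Proof of Lemma 3.6.* Treat each layer as in the preceding proof, with $v_j=u_j$, $q=b$ and $\lambda=1/48$. All $y_j$ are at most one, so all rows are regular with probability $1-\widetilde O(1/d)$.

Put $Z_i=\frac12\Sigma_{B_i}+r_ir_i^{\mathsf T}$ for regular rows, and $Z_i=0$ otherwise. By (A.8) and $\sum_jy_j\le\zeta b$, the conditional expectations in Step 4 satisfy $\mathbb Ee^{\lambda Z_i}\preceq(1+C/b)I$. The trace argument then gives $\sum_iZ_i\preceq(C\log d)I$ with probability $1-O(1/d)$. Sum over the layers. ∎

### A.7 Sharpness

*Proof of Theorem 2.2.* Here $SU$ consists of the first $n$ columns of $S$.

**(a)** We quantify the obstruction of [4]. Let $t=\lfloor\log d/(4\zeta\log\log d)\rfloor$. Call a row *crowded* if it meets at least $t$ of the first $\lfloor n/2\rfloor$ columns. This has probability at least $(c/t)^t\ge d^{-1/(3\zeta)}$.

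Moving one column changes the number of crowded rows in a layer by at most one, so this number has variance $O(d)$. With probability tending to one, each layer therefore has at least $\frac12bd^{-1/(3\zeta)}$ crowded rows. In particular, $\sigma_{\max}^2(SU)\ge t/\zeta$.

Each remaining column then has all its nonzeros in crowded rows with probability at least $2^{-\zeta}d^{-1/3}$, independently of the others. So some column $j$ has this property, with probability tending to one. Also, with probability $1-O(n^3/b^4)$, no three columns share two rows.

For each $l$, choose $t$ columns from the first half that meet row $h_{jl}$. Let $x_l$ have entries $\pm1/t$ on these columns and zeros elsewhere, with signs chosen so that $(\sqrt\zeta SUx_l)_{h_{jl}}=\chi_{jl}$. The vector $\sqrt\zeta SUx_l$ has at most $\zeta t$ other nonzero entries, each of magnitude at most $2/t$.

The vector $x=e_j-\sum_lx_l$ thus satisfies $\|x\|\ge1$ and $\|SUx\|^2\le4\zeta^2/t$.

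**(b)** This is the standard core calculation; see [13, 20]. In each round, delete every column that is the only remaining column in one of its rows. The columns that survive $k+1$ rounds are supported on rows that meet at least two survivors of $k$ rounds. It suffices to show that, for some $k$, these columns outnumber these rows.

For fixed $k$, both counts are determined by neighborhoods of bounded depth. These neighborhoods converge to the tree in which each column has $\zeta$ rows and each row has $\operatorname{Poisson}(\zeta\theta)$ further columns. The neighborhoods of two random vertices are asymptotically independent.

Put $f_0=1$ and $f_{k+1}=1-\exp(-\zeta\theta f_k^{\zeta-1})$. Divided by $d$, the two counts converge in probability to
$$\theta f_{k+1}^\zeta\qquad\text{and}\qquad\mathbb P\big(\operatorname{Poisson}(\zeta\theta f_k^{\zeta-1})\ge2\big).$$
As $k\to\infty$, $f_k$ decreases to the largest fixed point $f<1$ of the recursion. The difference of the two limits tends to $\theta g(f)-f$.

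When $\theta=\theta_\zeta$, the point $f_*$ is a fixed point. For $\theta>\theta_\zeta$ we therefore have $f>f_*$, and so $H(f)>0$. Since $-\log(1-f)=\zeta\theta f^{\zeta-1}$, this inequality is equivalent to $\theta g(f)>f$.

**(c)** Two given columns agree up to sign with probability $2^{1-\zeta}b^{-\zeta}$, and these events are pairwise independent. For $\zeta\le2$, the expected number of such pairs is bounded away from zero. The second moment method gives the claim. ∎
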